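\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\F}{\mathbb{F}}
\newcommand{\qb}{\overline{q}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{frontmatter}

\title{Higher Common Slot Properties and Witt Rings of Elementary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Witt rings of elementary type among all finitely generated abstract Witt rings: they are exactly those in which the common slot property extends from two quaternions to any number of quaternions.
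There is no restriction on the number of square classes or on the level.
The main step shows that a finite quaternionic structure with the property $AP_3$ is of elementary type as soon as its quotients by the nontrivial square classes are.
As a consequence, Marshall's Elementary Type Conjecture is equivalent to one explicit statement about three quaternions.
We do not decide that statement, so the conjecture itself remains open.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec_Intro}

In this article, fields have characteristic different from $2$, and Witt rings are abstract Witt rings in the sense of Marshall \cite{Marshall}.
Such a ring is determined by its \emph{quaternionic structure}, which consists of a group $G$ of square classes and a map $q$ imitating the formation of quaternion algebras.
The ring is finitely generated if and only if $|G|=2^n$ is finite, and $n$ is then called the \emph{order}.
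The \emph{Elementary Type Conjecture} (ETC) \cite[Chapter 5, Problem 4]{Marshall} predicts that direct products and group extensions produce every finite quaternionic structure from those of $\mathbb{C}$, $\mathbb{R}$, the finite fields and the dyadic local fields.
A survey is given in \cite{MarshallETC}.

Progress has been of three kinds.
The first concerns small orders.
Carson and Marshall \cite{CM} reached $n\le 5$, and Lorenz and Sch\"onert \cite{LS} reached $n\le 7$ by a computer search, assuming the Arason-Pfister property $AP_3$.
The second concerns structures of any order in which some invariant is small.
This includes Marshall's classification of the pythagorean structures \cite{Marshall}, Kula's theorem on structures with at most $12$ quaternions \cite{Kula}, and the decomposition theorems for structures with a small value group in \cite{Bos,CM,Cordes}.
Closest in aim to the present work is Fitzgerald's paper \cite{Fitzgerald}, which outlines a possible route to the ETC and characterizes the Witt rings having certain elementary factors.
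Thirdly, Pstr\k{a}gowski \cite{Pstragowski} recently proved Efrat's Galois theoretic version of the conjecture, which covers the structures coming from fields.
His proof constructs valuations from the arithmetic of the field and does not apply to abstract structures.

We ask which property of $q$ is responsible for elementary type, and we give an answer that is valid in all orders.
Write $V(a)=\{x\mid q(a,x)=0\}$, and write $\qb(a,x)$ for the class of $q(a,x)$ in the abstract $2$-Brauer group.
In the presence of $AP_3$, the common slot axiom says that $\qb(c,z)=\qb(a,x)$ implies $z\in V(c)V(ac)$.
The next statement of this kind is
\begin{equation}\label{eq_P3}
\qb(c,z)=\qb(a,x)+\qb(b,y)\ \Longrightarrow\ z\in V(c)V(ac)V(bc)V(abc), \tag{$P_3$}
\end{equation}
and there is a similar property $(P_m)$ for $m$ quaternions.
Conditions of this kind were studied for multiquadratic extensions of fields by Tignol \cite{Tignol} and by Shapiro, Tignol and Wadsworth \cite{STW}.

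Our main result, Theorem \ref{thm_main}, is that \emph{a finite quaternionic structure is of elementary type if and only if it satisfies $(P_m)$ for all $m$}.
The necessity is easy.
The sufficiency is a classification theorem, and we know of no earlier characterization of this kind.
It rests on an induction step for the ETC, Theorem \ref{thm_step}: a finite structure $S$ with $AP_3$ is of elementary type if, for every $a\ne1$, the structure obtained from $S$ by making $a$ a square is of elementary type.
It follows that \emph{the ETC holds if and only if every finite quaternionic structure satisfies \eqref{eq_P3}}, and that a counterexample of least order must violate \eqref{eq_P3}.
We have not been able to prove or refute \eqref{eq_P3} for all finite structures, so this article does not settle the ETC.

The article is organized as follows.
Section \ref{sec_QS} fixes the notation and states the results we quote.
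In Section \ref{sec_Slot}, we define the properties $(P_m)$ and relate them to quotients.
Section \ref{sec_Forms} translates quaternionic structures into spaces of bilinear forms over $\F_2$.
In Section \ref{sec_Blocks}, we cut a hypothetical counterexample to the induction step into \emph{blocks} and show that each form splits along each block that is not too large.
In Section \ref{sec_Class}, we deduce a contradiction and prove the main result.

\section{Quaternionic Structures}\label{sec_QS}

We use the terminology of \cite{LS}.

\begin{definition}
Let $G$ be a group in which every element is its own inverse, with a distinguished element $-1$.
Let $q$ map $G\times G$ onto a set $Q$ with a distinguished element $0$.
Then $S=(G,-1,q)$ is a \emph{quaternionic structure} if, for all $a,b,c,d\in G$,
\begin{enumerate}[label=(Q\arabic*)]
\item $q(a,-a)=0$,
\item $q(a,b)=q(b,a)$,
\item $q(a,b)=q(a,c)$ if and only if $q(a,bc)=0$,
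\item if $q(a,b)=q(c,d)$, then $q(a,b)=q(a,x)=q(c,x)$ for some $x\in G$.
\end{enumerate}
The \emph{order} of $S$ is the dimension of $G$ over $\F_2$.
The \emph{value group} of $a$ is $V(a)=\{x\in G\mid q(a,x)=0\}$.
We call $S$ \emph{nondegenerate} if $V(a)\neq G$ for all $a\ne1$.
An \emph{isomorphism} is a group isomorphism respecting $-1$ and the value groups.
\end{definition}

The \emph{direct product} of two structures is formed componentwise.
The \emph{group extension} $S\Delta$ has the group $G\times\{1,x\}$ and the map
\begin{equation}\label{eq_ext}
(ax^\alpha,bx^\beta)\mapsto\big(q(a,b),\,(-1)^{\alpha\beta}a^\beta b^\alpha\big).
\end{equation}
A finite structure is of \emph{elementary type} if these two operations produce it from structures of order at most $1$ and structures of \emph{local type}, that is, nondegenerate structures of order at least $3$ with exactly two quaternions.
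All structures of order $2$ are of elementary type.
Splitting off the radical therefore shows that every finite structure with at most two quaternions is of elementary type, so we may take these as the building blocks.

\begin{definition}
The \emph{abstract $2$-Brauer group} $B=B(S)$ is the abelian group generated by $Q$ subject to the relations $q(a,b)+q(a,c)=q(a,bc)$.
We write $\qb(a,b)$ for the class of $q(a,b)$ in $B$.
\end{definition}

The group $B$ is an $\F_2$-vector space, the map $\qb$ is symmetric and bimultiplicative, and $\qb(a,a)=\qb(-1,a)$.
The property $AP_3$ says that a nonzero anisotropic form in the third power of the fundamental ideal has dimension at least $8$.
We only need the following description.

\begin{proposition}[{\cite{MY}, \cite[Section 4]{LS}}]\label{prop_AP3}
\begin{enumerate}[label=(\alph*)]
\item $S$ satisfies $AP_3$ if and only if the map $Q\to B$ is injective.
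\item If $S$ and $S'$ satisfy $AP_3$, so do $S\times S'$ and $S\Delta$.
Their $2$-Brauer groups are $B(S)\times B(S')$ and $B(S)\times G$, with $\qb$ given componentwise and by \eqref{eq_ext} respectively.
\end{enumerate}
In particular, structures of elementary type satisfy $AP_3$.
\end{proposition}

A finite structure satisfying $AP_3$ is called an \emph{$AP_3$ structure}.
The property is listed as open for general structures in \cite{LS}.
A proof is announced in \cite{RRM}, but we do not use it.

We need two known cases of the classification.
Both are also recorded in \cite[Section 3]{LS}.

\begin{proposition}\label{prop_known}
Let $S$ be a quaternionic structure of finite order $n$.
\begin{enumerate}[label=(\alph*)]
\item (Carson and Marshall, \cite[\S5]{CM}) If $n\le5$, then $S$ is of elementary type.
\item (Bos, \cite[2.10]{Bos}; for pythagorean $S$ see also \cite[6.23]{Marshall}) If $n\ge4$, $S$ is nondegenerate and $V(a)=\{1,-a\}$ for some $a\neq\pm1$, then $S$ is a group extension or a direct product of two structures of smaller order.
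\end{enumerate}
\end{proposition}

\section{The Higher Common Slot Properties}\label{sec_Slot}

For a subgroup $H\subset G$, let $Q(H)$ be the subgroup of $B$ generated by all $\qb(h,x)$ with $h\in H$ and $x\in G$.
If $h\in H$ and $z\in V(ch)$, then $\qb(c,z)=\qb(h,z)\in Q(H)$.
The following properties ask for a converse.

\begin{definition}
Let $m\ge1$.
We say that $S$ satisfies $(P_m)$ if, for every subgroup $H$ of dimension less than $m$ and all $c,z\in G$,
\[\qb(c,z)\in Q(H)\ \Longrightarrow\ z\in\prod_{h\in H}V(ch).\]
\end{definition}

For $m=3$, this is the statement displayed in the introduction, where $a$ and $b$ are allowed to be dependent.

\begin{definition}
Let $S$ be an $AP_3$ structure and $H\subset G$ a subgroup.
The \emph{quotient} $S/H$ consists of the group $G/H$, the class of $-1$, and the map $G/H\times G/H\to B/Q(H)$ induced by $\qb$.
We write $S/a$ for $S/\{1,a\}$.
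\end{definition}

A quotient always satisfies (Q1)--(Q3), but it is not clear whether it satisfies (Q4).
If $S$ comes from a field $F$, then $S/a$ describes the quaternion algebras over $F(\sqrt a)$ with both slots in $F$.

\begin{lemma}\label{lem_slots}
Let $S$ be finite and $m\ge2$.
Then $S$ satisfies $(P_m)$ if and only if $S$ satisfies $AP_3$ and $S/H$ is a quaternionic structure for every $H$ of dimension at most $m-2$.
\end{lemma}
\begin{proof}
Assume $(P_m)$, and let $\qb(a,b)=\qb(c,d)$.
By $(P_2)$, there is $x\in V(ac)$ with $dx\in V(c)$, so $q(c,d)=q(c,x)=q(a,x)$.
Hence $\qb(a,bx)=0$, and $(P_1)$ gives $q(a,b)=q(a,x)$.
This proves $AP_3$.

Now let $\dim H\le m-2$ and $\qb(a,b)\equiv\qb(c,d)$ modulo $Q(H)$.
Applying $(P_m)$ to the group generated by $H$ and $a$, we get $d=yx$ with $y\in\prod_{h\in H}V(ch)$ and $x\in\prod_{h\in H}V(ach)$.
Then $\qb(c,y)$ and $\qb(ac,x)$ lie in $Q(H)$.
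So $\qb(c,d)\equiv\qb(c,x)\equiv\qb(a,x)$, which is (Q4) for $S/H$.

For the converse, we use induction on $\dim H<m$.
The case $H=\{1\}$ follows from $AP_3$.
Let $H$ be generated by a subgroup $H'$ of index $2$ and an element $a$, and let $\qb(c,z)\in Q(H)$.
Then $\qb(c,z)\equiv\qb(a,b)$ modulo $Q(H')$ for some $b$.
By (Q4) for $S/H'$, there is $x$ with $\qb(c,zx),\,\qb(ac,x)\in Q(H')$.
By induction, $zx\in\prod_{h\in H'}V(ch)$ and $x\in\prod_{h\in H'}V(ach)$, and we multiply.
\end{proof}

\section{Spaces of Forms}\label{sec_Forms}

From now on we write $G$ additively and put $e:=-1$.
The dual space is denoted by $G^*$, and $\perp$ denotes annihilators between $G$ and $G^*$.
We regard a bilinear form $\lambda$ on $G$ also as the linear map $G\to G^*$, $x\mapsto\lambda x:=\lambda(x,\cdot)$.
If $\lambda$ is symmetric, then $\im\lambda=(\ker\lambda)^\perp$.
Subspaces are called \emph{independent} if their sum is direct.

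\begin{lemma}\label{lem_images}
If $\mu_1,\ldots,\mu_k$ are symmetric forms with independent images, then their sum has kernel $\bigcap\ker\mu_i$ and image $\bigoplus\im\mu_i$.
\end{lemma}
\begin{proof}
The first claim follows from independence, and the second by taking annihilators.
\end{proof}

\begin{definition}
A \emph{form space} $(G,e,W)$ consists of a finite dimensional $\F_2$-vector space $G$, an element $e\in G$, and a vector space $W$ of symmetric bilinear forms on $G$ satisfying $\lambda(x,x)=\lambda(e,x)$ for all $x$.
For a subspace $H\subset G$, put $W_H:=\{\lambda\in W\mid\lambda H=0\}$, and write $W_a$ if $H=\spn(a)$.
We call $(G/H,e,W_H)$ the \emph{quotient} by $H$.

The form space of an $AP_3$ structure $S$ consists of the forms $\ell\circ\qb$ with $\ell\in B^*$.
A form space is \emph{elementary} if it belongs to a structure of elementary type.
\end{definition}

\begin{lemma}\label{lem_dual}
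Let $S$ be an $AP_3$ structure with form space $W$.
Then $V(a)=(Wa)^\perp$ for all $a\in G$, and the following hold:
\begin{enumerate}
\item[(C)] If $\lambda,\mu\in W$ and $\lambda a=\mu c$, then there is $\nu\in W$ with $\nu a=\nu c=\lambda a$.
\item[(R)] If $f:G\to G^*$ is linear and $f(x)\in Wx$ for all $x\in G$, then $f\in W$.
\end{enumerate}
If $S/H$ is a quaternionic structure, then it is an $AP_3$ structure with form space $(G/H,e,W_H)$.
\end{lemma}
\begin{proof}
The first claim holds because $Q$ embeds into $B$.

(C): Let $A,C:G\to B$ be the maps $\qb(a,\cdot)$ and $\qb(c,\cdot)$.
The inclusion $A(\ker(A+C))\subset\im A\cap\im C$ holds for any two linear maps, and (Q4) says that it is an equality.
The left hand side has dimension
\[\dim\ker(A+C)-\dim(\ker A\cap\ker C)=\dim(\im A^t+\im C^t)-\rk(A+C).\]
So equality is equivalent to
\[\rk A+\rk C+\rk(A+C)=\dim(\im A+\im C)+\dim(\im A^t+\im C^t).\]
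This condition is invariant under transposition.
The transposes are the maps $\lambda\mapsto\lambda a$ and $\lambda\mapsto\lambda c$ on $W$, and for them the equality is (C).

(R): As a bilinear form, $f$ vanishes at $(x,y)$ whenever $q(x,y)=0$.
If $q(a,b)=q(c,d)$ and $x$ is as in (Q4), this gives $f(a,b)=f(a,x)=f(c,x)=f(c,d)$.
So $f$ factors through $Q$.
Being bilinear, it then factors through $B$.

Finally, let $S/H$ be a quaternionic structure.
Its quaternions lie in the group $B/Q(H)$ and satisfy the defining relations of the $2$-Brauer group there, so $AP_3$ holds.
The dual of $B/Q(H)$ is $W_H$, so the form space $W'$ of $S/H$ contains $W_H$.
Moreover $W'x=W_Hx$ for all $x$, as both spaces are the annihilator of the value group of $x$ in $S/H$.
By (R) for $W$, we get $W'=W_H$.
\end{proof}

We now describe the two constructions.
By Proposition \ref{prop_AP3}, direct products correspond to \emph{sums} $(G_1\oplus G_2,\,e_1+e_2,\,W_1\oplus W_2)$, where forms on one summand are extended by zero on the other.

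For group extensions, let $v\in G^*\setminus\{0\}$ with $v(e)=0$.
For $\psi\in G^*$, define
\[t_v(\psi)(y,z):=v(y)\psi(z)+\psi(y)v(z)+\psi(e)v(y)v(z).\]
This is the tame symbol of a valuation, composed with $\psi$.
The map $t_v$ is linear with kernel $\spn(v)$.
For $\psi\notin\spn(v)$, the image of the form $t_v(\psi)$ is $\spn(v,\psi)$.
If $v(x)=1$, then
\begin{equation}\label{eq_tame}
t_v(\psi)x=\psi+\psi(x+e)\,v,
\end{equation}
which vanishes only for $\psi\in\spn(v)$.

Suppose that $t_v(G^*)\subset W$ and $v(x)=1$.
For $\lambda\in W$, we have $\lambda+t_v(\lambda x)\in W_x$ by \eqref{eq_tame}, so
\begin{equation}\label{eq_extW}
W=W_x\oplus t_v(G^*).
\end{equation}
We then say that $W$ is an \emph{extension} of its quotient by $x$.
Restriction identifies this quotient with the restriction of $W$ to $\ker v$, so it does not depend on $x$.
Comparing \eqref{eq_extW} with \eqref{eq_ext}, we see that extensions correspond to group extensions.
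The structures with at most two quaternions correspond to the form spaces with $\dim W\le1$.
Thus \emph{the elementary form spaces are those obtained from form spaces with $\dim W\le1$ by sums and extensions.}

\begin{lemma}\label{lem_quotients}
Every quotient of an elementary form space is elementary.
\end{lemma}
\begin{proof}
It suffices to treat the quotient by an element $a\neq0$.
We use induction on $\dim G$.
The case $\dim W\le1$ is clear.

Let $W$ be a sum with $G_1,G_2\ne0$, and write $a=a_1+a_2$.
By Lemma \ref{lem_images}, $W_a=(W_1)_{a_1}\oplus(W_2)_{a_2}$.
So the quotient is the sum of the quotients of $W_i$ by $a_i$ and, if both $a_i$ are nonzero, a one-dimensional space carrying only the zero form.

Let $W$ be an extension as in \eqref{eq_extW} with $W_x$ elementary.
If $v(a)=1$, the quotients by $a$ and by $x$ are isomorphic.
If $v(a)=0$, then $t_v(a^\perp)\subset W_a$.
So the quotient by $a$ is an extension of the quotient by $\spn(a,x)$, which is elementary by induction.
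\end{proof}

\section{Blocks}\label{sec_Blocks}

Let $(G,e,W)$ be a form space.
For a subspace $\Psi\subset G^*$, put
\[W(\Psi):=\{\lambda\in W\mid\im\lambda\subset\Psi\}=W_{\Psi^\perp}.\]
The \emph{support} of a set of forms is the sum of their images.

\begin{definition}
A nonzero subspace $\Psi\subset G^*$ is \emph{connected} if it is the support of $W(\Psi)$ and there is no decomposition $\Psi=\Psi_1\oplus\Psi_2$ into nonzero subspaces with $W(\Psi)=W(\Psi_1)\oplus W(\Psi_2)$.
\end{definition}

Splitting repeatedly, we find for every $\Psi$ independent connected subspaces $\Psi_i\subset\Psi$ with $W(\Psi)=\bigoplus W(\Psi_i)$.
By Lemma \ref{lem_images}, we have $W(\Psi')=\bigoplus W(\Psi'\cap\Psi_i)$ for every $\Psi'\subset\Psi$.
Hence every connected subspace of $\Psi$ lies in exactly one $\Psi_i$.
So the $\Psi_i$ are the maximal connected subspaces of $\Psi$, and we call them the \emph{components} of $\Psi$.

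\begin{definition}
A nonzero subspace $\Psi\subset G^*$ is \emph{simple} if $W(\Psi)$ is spanned by one form, with image $\Psi$.
It is \emph{ramified} if $\dim\Psi\ge3$ and $t_v(\Psi)\subset W$ for some $v\in\Psi\setminus\{0\}$ with $v(e)=0$.
We call $v$ a \emph{valuation} of $\Psi$.
\end{definition}

\begin{lemma}\label{lem_ramified}
Let $\Psi$ be ramified with valuation $v$, and let $\Psi'\subset\Psi$ be a subspace containing $v$.
If $\dim\Psi'\ge2$, then $\Psi'$ is the support of $W(\Psi')$.
If $\dim\Psi'\ge3$, then $\Psi'$ is connected.
\end{lemma}
\begin{proof}
The first claim holds because $t_v(\Psi')\subset W(\Psi')$.
Suppose that $\Psi'=\Psi_1\oplus\Psi_2$ with nonzero summands and $W(\Psi')=W(\Psi_1)\oplus W(\Psi_2)$.
By Lemma \ref{lem_images}, each plane $\spn(v,\psi)\subset\Psi'$ is the sum of its intersections with $\Psi_1$ and $\Psi_2$.
If $v$ lies in neither $\Psi_i$, each of these planes is spanned by the two components of $v$, so $\dim\Psi'=2$.
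If $v\in\Psi_1$, say, take $\psi\in\Psi_2\setminus\{0\}$.
The part of $t_v(\psi)$ in $W(\Psi_1)$ has image $\spn(v)$, so it is $v\otimes v$.
But $v(e)=0$, so this form violates $\lambda(x,x)=\lambda(e,x)$.
\end{proof}

The following is in force until the end of the proof of Theorem \ref{thm_step}, where we show that it is contradictory.

\begin{assumption}\label{ass}
$S$ is an $AP_3$ structure of order $n$ with form space $(G,e,W)$.
It is not of elementary type, but $S/a$ is a quaternionic structure of elementary type for every $a\ne0$.
\end{assumption}

By Lemmas \ref{lem_dual} and \ref{lem_quotients}, every quotient of $W$ by a nonzero subspace is elementary.

\begin{lemma}\label{lem_basic}
\begin{enumerate}[label=(\alph*)]
\item We have $n\ge6$ and $\dim W\ge2$.
\item $G^*$ is connected. In particular, $S$ is nondegenerate.
\item We have $\dim Wa\le n-2$ for all $a\notin\{0,e\}$.
\item Every connected proper subspace of $G^*$ is simple or ramified.
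\end{enumerate}
\end{lemma}
\begin{proof}
(a) follows from Proposition \ref{prop_known} (a) and the description of elementary form spaces.

(b): If $G^*$ were not connected, $W$ would be the sum of two proper quotients, hence elementary.
This includes the case that the support of $W$ is a proper subspace, where one summand carries only the zero form.

(c): If $S$ were a group extension, $W$ would be an extension of a proper quotient, hence elementary.
For $a\notin\{0,e\}$, the group $V(a)$ contains $a+e\ne0$.
By (b) and Proposition \ref{prop_known} (b), it has dimension at least $2$.

(d): Let $\Psi$ be connected and proper.
The quotient by $\Psi^\perp$ is elementary and is not a nontrivial sum.
So $\Psi$ is simple, or $t_v(\Psi)\subset W$ for some $v\in\Psi\setminus\{0\}$ with $v(e)=0$.
In the second case, it remains to consider $\dim\Psi\le2$ and $\dim W(\Psi)\ge2$.
By \eqref{eq_extW}, we then have $\Psi=\spn(v,\sigma)$, where $\sigma(e)=1$ and $W(\Psi)$ is spanned by $\sigma\otimes\sigma$ and $t_v(\sigma)$.
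The sum of these two forms is $(\sigma+v)\otimes(\sigma+v)$, so $\Psi$ is not connected.
\end{proof}

\begin{definition}
A \emph{block} is a maximal element of the set of connected proper subspaces of $G^*$.
For a block $\Phi$ and $a\in G$, we write $W(\Phi)_a:=W(\Phi\cap a^\perp)$ and denote the support of this space by $\Phi_a$.
\end{definition}

By maximality, a block is a component of every proper subspace containing it.

\begin{lemma}\label{lem_small}
Ramified blocks have dimension at most $n-2$.
\end{lemma}
\begin{proof}
Suppose that $a^\perp$ is ramified with valuation $v$, where $a\neq0$.
Let $v(b)=1$, so that $b\notin\{0,e\}$.
By \eqref{eq_tame}, $t_v(a^\perp)b$ is a subspace of $Wb\cap a^\perp$ of dimension $n-2$.
By Lemma \ref{lem_basic} (c), it equals $Wb$, and so $a\in V(b)$.
The elements $b$ with $v(b)=1$ generate $G$, so $V(a)=G$.
This contradicts Lemma \ref{lem_basic} (b).
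\end{proof}

\begin{lemma}\label{lem_local}
For every $a\ne0$, the spaces $\Phi_a$ are independent as $\Phi$ runs through the blocks, and $W_a=\bigoplus_\Phi W(\Phi)_a$.
\end{lemma}
\begin{proof}
We first show that a connected subspace $\Psi$ cannot lie in two different blocks $\Phi$ and $\Phi'$.
A simple block contains no connected subspace except itself, so both blocks would be ramified.
Let $\dim\Phi\le\dim\Phi'$.
We claim that $\Phi+\Phi'\ne G^*$.
If $\dim\Phi'=3$, then $\dim(\Phi+\Phi')\le5<n$.
Otherwise let $v$ be a valuation of $\Phi'$.
By Lemma \ref{lem_small}, there is $r\ne0$ in $\Phi^\perp\cap\ker v$.
The space $\Phi'\cap r^\perp$ is connected by Lemma \ref{lem_ramified}, and it contains $\Psi$.
Since $\Phi$ is a component of $r^\perp$, we get $\Phi'\cap r^\perp\subset\Phi$.
So $\dim(\Phi+\Phi')\le\dim\Phi+1<n$, proving the claim.
Now $\Phi$ and $\Phi'$ are different components of $\Phi+\Phi'$, which is impossible as both contain $\Psi$.

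Hence every component of $a^\perp$ lies in exactly one block.
Let $\Phi$ be a block.
Each component of $\Phi\cap a^\perp$ lies in a component of $a^\perp$, and by uniqueness the block containing the latter is $\Phi$.
So $W(\Phi)_a$ is the sum of the $W(\Psi)$ over the components $\Psi$ of $a^\perp$ that lie in $\Phi$.
The assertion follows.
\end{proof}

Lemma \ref{lem_local} controls any set of forms with a common nonzero vector in their kernels.
To control the others, we apply (C) to all points of an affine subspace at once.

\begin{definition}
A subspace $\Psi\subset G^*$ is \emph{admissible} if it is a block of dimension at most $n-2$ or the sum of two different blocks of dimension $1$.
\end{definition}

In both cases, $\dim\Psi^\perp\ge2$ and $W(\Psi)=\bigoplus_{\Phi\subset\Psi}W(\Phi)$, where $\Phi$ runs through the blocks contained in $\Psi$.

\begin{proposition}\label{prop_key}
Let $\Psi$ be admissible, $\mu\in W$ and $c\in G$.
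If $\mu c\in\Psi$, then $\mu\in W(\Psi)+W_c$.
\end{proposition}
\begin{proof}
We may assume that $\varphi:=\mu c\neq0$.
Choose $\tau\in W(\Psi)$ with $\varphi\in\im\tau$ as follows.
\begin{itemize}
\item If $\Psi$ is a simple block or a sum of two blocks, take $\tau$ with image $\Psi$.
\item If $\Psi$ is ramified with valuation $v$, take $\tau=t_v(\psi)$, where $\psi=\varphi$ if $\varphi\ne v$, and $\psi\in(\Psi\cap e^\perp)\setminus\spn(v)$ if $\varphi=v$.
Then $\tau$ has rank $2$, and $\tau e=\psi(e)v\ne\varphi$.
\end{itemize}
Put $R:=\ker\tau$ and $U:=\Psi^\perp\subset R$.
Let $A:=\{b\in G\mid\tau b=\varphi\}$, a nontrivial coset of $R$, and let $L:=\spn(A)=R\cup A$.

For $b\in A$, property (C) gives $\nu\in W$ with $\nu b=\nu c=\varphi$.
Then $\mu+\nu\in W_c$ and $(\mu+\tau)b=(\mu+\nu)b$.
By Lemma \ref{lem_local}, there are therefore linear maps $f_\Phi:L\to\Phi_c$ such that
\[(\mu+\tau)|_L=\sum_\Phi f_\Phi\qquad\text{and}\qquad f_\Phi(b)\in W(\Phi)_c\,b\quad\text{for all }b\in A.\]
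We claim that for each block $\Phi\not\subset\Psi$, the map $f_\Phi$ is the restriction of a form $\beta_\Phi\in W(\Phi)_c$.

\underline{Case 1}: $\Phi\cap\im\tau=0$.

Then $R+\Phi^\perp=G$, so $A$ meets every coset of $\Phi^\perp$.
The set $A\cap\Phi^\perp$ spans $L\cap\Phi^\perp$, and $f_\Phi$ vanishes on it.
So $f_\Phi$ extends to a linear map $\beta_\Phi:G\to\Phi_c$ vanishing on $\Phi^\perp$, and $\beta_\Phi(x)\in W(\Phi)_c\,x$ for all $x\in G$.
By (R), $\beta_\Phi\in W$.
Its image lies in $\Phi\cap c^\perp$, so $\beta_\Phi\in W(\Phi)_c$.

\underline{Case 2}: $\Phi\cap\im\tau\ne0$.

For every $r\in R\setminus\{0\}$, we have $\im\tau\subset r^\perp$, and $\Phi_r\cap\im\tau=0$ by Lemma \ref{lem_local}.
Hence $\Phi_r\ne\Phi\cap r^\perp$.
If $\Phi$ were ramified with valuation $v'$, we could choose $r$ with $v'(r)=0$, since $\dim R\ge2$, and this would contradict Lemma \ref{lem_ramified}.
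So $\Phi$ is simple.
Let $\lambda$ span $W(\Phi)$.
Then $\lambda r\neq0$ for all $r\in R\setminus\{0\}$, as otherwise $\Phi_r=\Phi$.

If $\lambda c\ne0$, then $f_\Phi=0$ and we are done.
Otherwise $A$ is the union of the affine subspaces on which $f_\Phi=0$ and $f_\Phi=\lambda$ respectively.
If neither of them is $A$, they are parallel hyperplanes of $A$.
Their common direction is then a nonzero subspace of $R$ killed by $f_\Phi$ and by $f_\Phi+\lambda$, hence by $\lambda$.
This is impossible, so $f_\Phi$ equals $0$ or $\lambda$ on $A$ and thus on $L$.
The claim is proved.

\medskip
Put $\gamma:=\mu+\tau+\sum_{\Phi\not\subset\Psi}\beta_\Phi$.
It remains to show that $\gamma\in W(\Psi)$.
We know that $\gamma b\in W(\Psi)b$ for all $b\in A$.
In particular $\gamma R\subset\Psi$.
So $\gamma(R,U)=0$, and by symmetry $\gamma U\subset\im\tau$.
Fix $b\in A$.
For $u\in U$, we also have $\gamma u=\gamma(b+u)+\gamma b\in W(\Psi)b$.
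Thus
\[\gamma U\subset\im\tau\cap W(\Psi)b.\]
The right hand side has smaller dimension than $U$:
\begin{itemize}
\item If $\Psi$ is a simple block, it is $\spn(\varphi)$.
\item If $\Psi$ is ramified, it lies in $\im\tau\cap(b+e)^\perp$.
This space has dimension $1$, because $\tau$ has rank $2$ and $\tau(b+e)\ne0$.
\item If $\Psi$ is a sum of two blocks, its dimension is at most $2$, while $\dim U=n-2\ge4$.
\end{itemize}
So $\gamma u=0$ for some $u\in U\setminus\{0\}$.
By Lemma \ref{lem_local} applied to $u$, we can write $\gamma=\gamma_1+\gamma_2$ with $\gamma_1\in W(\Psi)$ and $\im\gamma_2\cap\Psi=0$.
From $\gamma R\subset\Psi$ we get $\gamma_2R=0$.
Hence $\im\gamma_2\subset\im\tau\subset\Psi$, so $\gamma_2=0$.
\end{proof}

\begin{corollary}\label{cor_split}
Let $\Psi$ be admissible.
Every $\mu\in W$ can be written as $\mu=\mu_\Psi+\mu'$ with $\mu_\Psi\in W(\Psi)$ and $\im\mu'\cap\Psi=0$.
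In particular, $\im\mu\cap\Psi=\im\mu_\Psi$.
\end{corollary}
\begin{proof}
Put $U:=\Psi^\perp$ and $X:=\mu^{-1}(\Psi)=(\mu U)^\perp$.
By Proposition \ref{prop_key}, $\mu x\in W(\Psi)x$ for all $x\in X$.
It follows that $X\cap U=\ker\mu\cap U$.
Therefore
\[\dim X=n-\dim\mu U=n-\dim U+\dim(X\cap U),\]
so $X+U=G$.
Let $\mu_\Psi:G\to\Psi$ be the linear map that equals $\mu$ on $X$ and vanishes on $U$.
Then $\mu_\Psi x\in W(\Psi)x$ for all $x\in G$, so $\mu_\Psi\in W(\Psi)$ by (R).
The form $\mu':=\mu+\mu_\Psi$ vanishes on $X$ and maps no element outside $X$ into $\Psi$.
The last statement follows from Lemma \ref{lem_images}.
\end{proof}

\section{The Classification}\label{sec_Class}

We keep Assumption \ref{ass}.
Corollary \ref{cor_split} does not say that $\mu\mapsto\mu_\Psi$ is linear, so it does not yet give a direct product decomposition.
We show that it forces the blocks into a very regular configuration, which we then exclude by counting.

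\begin{lemma}\label{lem_nohyper}
Every block has dimension at most $n-2$.
\end{lemma}
\begin{proof}
Suppose that $a^\perp$ is a block, with $a\ne0$.
It is simple by Lemma \ref{lem_small}, so $W_a=\spn(\lambda)$ with $\im\lambda=a^\perp$.
An admissible subspace $\Psi$ of dimension at least $2$ would meet $a^\perp$.
Then $\lambda_\Psi$ would be a nonzero element of $W_a$ of rank at most $n-2$, which is impossible.
So every block has dimension $n-1$ or $1$, and at most one block has dimension $1$.
If there is one, we denote it by $\spn(\sigma)$.
By Lemma \ref{lem_local}, an element $c\neq0$ has $W_c\ne0$ only if $\sigma(c)=0$ or $c^\perp$ is a block.

We claim that $W_c=0$ for some $c$.
Otherwise there are at least $2^{n-1}$ blocks of dimension $n-1$.
Each contributes a different nonzero form, so $\dim W\ge n$.
Choose such a block $b^\perp$ with $b\ne e$.
Then $\dim Wb=\dim W-1\ge n-1$, contradicting Lemma \ref{lem_basic} (c).

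Let $c$ be any element with $W_c=0$, and let $\mu\in W$ with $\mu(c,a)=0$.
Then $\mu c=\lambda x=\lambda(x+a)$ for some $x$.
Apply (C) to $\lambda x=\mu c$.
As $W_c=0$, the resulting form $\nu$ equals $\mu$, so $\mu x=\mu c$.
In the same way $\mu(x+a)=\mu c$, and hence $\mu\in W_a$.
This shows that
\begin{equation}\label{eq_generic}
\{\mu\in W\mid\mu(c,a)=0\}=\spn(\lambda)\qquad\text{whenever }W_c=0.
\end{equation}
So $\dim W=2$, say $W=\spn(\lambda,\mu)$.
By \eqref{eq_generic}, all $2^{n-1}$ elements $c$ of the hyperplane $(\mu a)^\perp$ have $W_c\ne0$.
There are at most three blocks, so the block $\spn(\sigma)$ must exist.
Since $\sigma\otimes\sigma\notin W_a$, we have $G^*=a^\perp\oplus\spn(\sigma)$ and $W=\spn(\lambda)\oplus\spn(\sigma\otimes\sigma)$.
This contradicts Lemma \ref{lem_basic} (b).
\end{proof}

So Corollary \ref{cor_split} applies to every block.

\begin{lemma}\label{lem_uniform}
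There are integers $s\ge2$ and $\rho\geq1$ with $n=s\rho$ such that all blocks are simple of dimension $\rho$, any $s$ blocks are independent, and there are at least $s+1$ blocks.
\end{lemma}
\begin{proof}
Suppose that there is no block.
Then $W_c=0$ for all $c\ne0$, so all nonzero forms in $W$ are nondegenerate.
Take two different nonzero forms $\lambda,\mu$ and nonzero $a,c$ with $\lambda a=\mu c$.
The form $\nu$ from (C) equals both $\lambda$ and $\mu$, a contradiction.

So let $\Phi$ be a block.
For each $\mu\in W$, the form $\mu+\mu_\Phi$ is degenerate, and thus lies in some $W_a$ with $a\ne0$.
By Lemma \ref{lem_local}, $W$ is therefore the sum of the spaces $W(\Phi')$ over all blocks $\Phi'$.
As $G^*$ is connected and is not a block, the blocks are not independent.

Let $\Phi_0,\ldots,\Phi_s$ be any minimal dependent family of blocks, and choose nonzero $\varphi_i\in\Phi_i$ with $\sum\varphi_i=0$.
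Choose $\tau_i\in W(\Phi_i)$ with $\varphi_i\in\im\tau_i$, taking $\tau_i$ of rank $2$ if $\Phi_i$ is ramified.
Fix $j$ and put $\mu:=\sum_{i\ne j}\tau_i$.
By Lemma \ref{lem_images}, $\im\mu=\bigoplus_{i\ne j}\im\tau_i$, and this space contains $\varphi_j$.
So $\mu_{\Phi_j}\ne0$, and its image lies in $\im\mu$.
If $\mu r=0$ for some $r\ne0$, then $r$ is killed by $\mu_{\Phi_j}$ and by all $\tau_i$ with $i\neq j$, contradicting Lemma \ref{lem_local}.
Hence $\mu$ is nondegenerate.
As the $\Phi_i$ with $i\ne j$ are independent, we get
\[G^*=\bigoplus_{i\ne j}\Phi_i\qquad\text{and}\qquad\Phi_i=\im\tau_i\quad\text{for }i\ne j.\]
Since $j$ was arbitrary, all $\Phi_i$ are simple of the same dimension $\rho=n/s$.
Blocks are proper subspaces, so $s\ge2$.

Let $\Phi$ be any block outside this family.
Then $\Phi,\Phi_1,\ldots,\Phi_s$ are dependent.
A minimal dependent subfamily contains $\Phi$ and some $\Phi_i$, so by what we have just shown, $\Phi$ is simple of dimension $\rho$.
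Thus all blocks have dimension $\rho$, and every minimal dependent family has $n/\rho+1$ members.
\end{proof}

\begin{theorem}\label{thm_step}
Let $S$ be an $AP_3$ structure such that $S/a$ is a quaternionic structure of elementary type for every nontrivial $a\in G$.
Then $S$ is of elementary type.
\end{theorem}
\begin{proof}
Otherwise Assumption \ref{ass} holds.
Take $s$ and $\rho$ from Lemma \ref{lem_uniform}.
Let $\M$ be the set of generators of the spaces $W(\Phi)$, one for each block $\Phi$.
For $I\subset\M$, let $\lambda_I$ be the sum of the forms in $I$.
If $|I|\le s$, then $\lambda_I$ has rank $|I|\rho$, and its kernel is the intersection of the kernels of the forms in $I$.
For $c\ne0$, the set $\M_c:=\M\cap W_c$ is a basis of $W_c$ by Lemma \ref{lem_local}, and $|\M_c|\le s-1$.

\underline{Step 1}: If $\lambda_I=0$ and $I\neq\emptyset$, then $|I|\ge2s$.

Otherwise $I$ is a disjoint union of sets $I_1$ and $I_2$ with $|I_1|\le s$ and $|I_2|\le s-1$.
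The form $\lambda_{I_1}=\lambda_{I_2}$ then kills some $c\neq0$.
So $I\subset\M_c$, but $\M_c$ is linearly independent.

\underline{Step 2}: We have $|\M_c|=s-1$ for all $c\neq0$.

Suppose that $|\M_c|\le s-2$.
As $|\M|\ge s+1$, we can choose different forms $\lambda_1,\lambda_2\in\M\setminus\M_c$ and a set $I\subset\M\setminus\{\lambda_1,\lambda_2\}$ with $s-1$ elements.
The forms $\mu_i:=\lambda_I+\lambda_i$ are nondegenerate, so $\mu_1a=\mu_2c$ for some $a\ne0$.
With $\nu$ as in (C), we get
\[\lambda_1+\lambda_2=(\mu_1+\nu)+(\mu_2+\nu)\in W_a+W_c.\]
So $\lambda_1+\lambda_2=\lambda_J+\lambda_K$ with $J\subset\M_a$ and $K\subset\M_c$.
This relation has at most $2+(s-1)+(s-2)<2s$ terms.
By Step 1, $\{\lambda_1,\lambda_2\}$ is the symmetric difference of $J$ and $K$, and so $\lambda_1,\lambda_2\in\M_a$.
Then $\mu_2a=\mu_1a=\mu_2c$, which gives $a=c$.
This contradicts $\lambda_1\notin\M_c$.

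\underline{Step 3}: Counting.

By Step 2, each $c\ne0$ lies in exactly one of the $\rho$-dimensional spaces $\ker\lambda_J$ with $|J|=s-1$.
Put $k:=2^\rho$.
For $|I|=s-2$, the space $\ker\lambda_I$ has $k^2-1$ nonzero elements, and these are partitioned by the $\ker\lambda_J$ with $J\supset I$.
So
\[|\M|-(s-2)=k+1.\]
If $s\ge3$, the same count for $|I|=s-3$ gives $\binom{k+2}{2}=k^2+k+1$.
This means $k^2=k$, which is false.

Hence $s=2$, and $|\M|=k+1$ is odd.
Let $\mu$ be the sum of two different elements of $\M$, a nondegenerate form.
For each $\lambda\in\M$, Corollary \ref{cor_split} shows that $\mu+\lambda$ has rank $\rho$.
So $\mu+\lambda$ is a nonzero element of some $W_c$ with $c\neq0$.
As $|\M_c|=1$, it belongs to $\M$.
Thus $\lambda\mapsto\mu+\lambda$ is an involution of $\M$ without fixed points, and $|\M|$ is even.
This contradiction completes the proof.
\end{proof}

We return to multiplicative notation and state the main result.

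\begin{theorem}\label{thm_main}
For a finite quaternionic structure $S=(G,-1,q)$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $S$ is of elementary type.
\item $S$ satisfies $(P_m)$ for all $m\ge1$.
\item $S$ satisfies $AP_3$, and $S/H$ is a quaternionic structure for every subgroup $H\subset G$.
\item $S$ satisfies $AP_3$, and $S/a$ is a quaternionic structure of elementary type for every $a\ne1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (b) and (c) are equivalent by Lemma \ref{lem_slots}.
Proposition \ref{prop_AP3} and Lemma \ref{lem_quotients} show that (a) implies (c) and (d).
Theorem \ref{thm_step} says that (d) implies (a).
Finally, if $S$ satisfies (c), then so does every $S/a$ by Lemma \ref{lem_dual}.
So (c) implies (d), and hence (a), by induction on the order.
\end{proof}

For the conjecture as a whole, only the case $m=3$ matters.

\begin{corollary}\label{cor_ETC}
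Let $n\ge0$.
All quaternionic structures of order at most $n$ are of elementary type if and only if all of them satisfy $(P_3)$.
The same holds within the class of $AP_3$ structures.
In particular, the ETC is equivalent to the statement that every finite quaternionic structure satisfies $(P_3)$, and a counterexample of least order violates $(P_3)$.
\end{corollary}
\begin{proof}
Elementary types satisfy $(P_3)$ by Theorem \ref{thm_main}.
Conversely, let $S$ satisfy $(P_3)$, and suppose that all $AP_3$ structures of smaller order are of elementary type.
By Lemmas \ref{lem_slots} and \ref{lem_dual}, $S$ is an $AP_3$ structure, and each $S/a$ with $a\ne1$ is an $AP_3$ structure of smaller order.
So $S$ is of elementary type by Theorem \ref{thm_step}.
All assertions follow by induction.
\end{proof}

Theorem \ref{thm_step} also settles the conjecture whenever the quotients are too small to violate (Q4).

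\begin{corollary}
Let $S$ be an $AP_3$ structure such that, for every $a\ne1$, the quaternions $q(a,x)$ with $x\in G$ form a subgroup of index at most $2$ in $B(S)$.
Then $S$ is of elementary type.
\end{corollary}
\begin{proof}
We have $\dim W_a\le1$ for all $a\ne1$, so each $S/a$ is of elementary type.
\end{proof}

We close with a comparison to the known results.

\begin{remark}
The only computational input to Theorem \ref{thm_main} is Proposition \ref{prop_known} (a).
Adding the result of Lorenz and Sch\"onert \cite[Section 7]{LS} for orders up to $7$, we see that a structure of order $8$ is of elementary type if and only if it satisfies $(P_3)$.
A search in this order can therefore be restricted to structures violating $(P_3)$.

In the other direction, Pstr\k{a}gowski's theorem \cite{Pstragowski} and Theorem \ref{thm_main} together show that every field with finitely many square classes satisfies all $(P_m)$.
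For fields in general, the slot properties for triquadratic extensions can fail \cite{STW}.
So a proof of $(P_3)$ from the axioms would have to use the finiteness of $G$.
By Corollary \ref{cor_ETC}, such a proof is all that is missing for the Elementary Type Conjecture.
\end{remark}

\end{document}
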